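\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\At}{\tilde{\mathbf{A}}}
\newcommand{\Bt}{\tilde{\mathbf{B}}}
\newcommand{\Rt}{\tilde{\mathcal{R}}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\M}{\mathfrak{M}^{\acute{e}t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tors}{\mathrm{tors}}

\begin{document}
\title{\textbf{An elementary comparison of Lubin-Tate $(\varphi_L,\Gamma_L)$-modules}}
\author{Claude}
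\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Schneider and Venjakob which compare Lubin-Tate $(\varphi_L,\Gamma_L)$-modules, and their Herr complexes, over perfect and imperfect rings. Overconvergent bases are produced by an explicit recursion that only truncates Witt vectors. We also check directly that for $L\neq\mathbb{Q}_p$ the Lubin-Tate tower is weakly decompleting but not decompleting.
\end{abstract}

\tableofcontents

\section{Introduction}

Fontaine \cite{Fo} classified $p$-adic Galois representations by \'etale $(\varphi,\Gamma)$-modules, and Herr \cite{Her} computed Galois cohomology in these terms. For a Lubin-Tate extension of a finite extension $L$ of $\mathbb{Q}_p$ the corresponding theorems are due to Kisin and Ren \cite{KR,GAL} and to Kupferer and Venjakob \cite{KV}. The overconvergence theorem of Cherbonnier and Colmez \cite{ChCo} fails in this setting \cite{FX}.

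Schneider and Venjakob \cite{SV} showed that nothing is lost over perfect coefficient rings. Witt vectors, overconvergent Witt vectors and the perfect Robba ring all classify the Galois representations, and all compute their cohomology. Their proof takes \cite{KR,KV} as input. It adds a vanishing theorem for continuous cohomology and a continuous section of $\varphi-1$, and it transfers several results of Kedlaya and Liu \cite[7.3.6, 8.5.3, 8.5.6, 8.6.3]{KLI} to ramified Witt vectors.

The central step is the descent to overconvergent Witt vectors. The most elementary earlier proof we know is that of de Shalit and Porat \cite[\S4]{dSP}, which follows Kedlaya \cite[\S2.4]{Ked15}. It conjugates the matrix $A$ of Frobenius step by step, each time solving an equation $A^{-1}\varphi(U)A-U=B-V$ with $V$ bounded. A geometric proof is given in \cite[\S3.2.1]{Du}.

In this note we prove the comparison (Theorems \ref{thm:web} and \ref{thm:herr}) starting from Hilbert 90, Lang's theorem and the basic properties of the rings. The theorems of \cite{KR} and \cite{KV} are not assumed. Like Kedlaya we use that $\varphi^{-1}$ moves absolute values towards $1$, but we apply it to the period matrix. Then there is no equation to solve: one truncates, and the size grows by at most a factor $4$ at each step (Lemma \ref{lem:basis}). The equivalences follow by taking invariants. The lemma does not involve $\Gamma_L$, so it also applies to the extension defined by a cocycle of $\Gal(\overline{L}/L_\infty)$. This compares the Herr complexes over all the perfect rings at once (Proposition \ref{prop:H}). The last section treats the tower without the descent theorems of \cite{KLII} and without \cite{FX}.

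The auxiliary lemmas are known, or are variants of known arguments. We name their sources and include the proofs, so that the whole argument can be read here.

\section{Notation}

Let $L/\mathbb{Q}_p$ have degree $d$, ring of integers $o_L$, prime element $\pi$ and residue field $k$ of order $q$. We normalize $|\pi|=q^{-1}$. Let $L_\infty=\bigcup L_n$ be the Lubin-Tate tower of $\pi$, and put $H=\Gal(\overline{L}/L_\infty)$ and $\Gamma=G_L/H$. The Lubin-Tate character is $\chi:\Gamma\xrightarrow{\cong}o_L^\times$.

We use the standard constructions of \cite{GAL}. Put $C=\mathbb{C}_p^\flat$ and $F=\hat{L}_\infty^\flat=C^H$. The field $F$ is the completed perfect hull of $E=k((\omega))$, its algebraic closure $\overline{F}$ is dense in $C$, and $H=\Gal(E^{sep}/E)=\Gal(\overline{F}/F)$. Each element of the ring of ramified Witt vectors $\At=W(C)_L$ is uniquely a sum $x=\sum_{i\geq0}\pi^i[x_i]$. The $q$-Frobenius $\varphi$ and $G_L$ act on the coordinates $x_i$. The weak topology is the product topology in these coordinates. There is a lift $Z\in W(o_F)_L$ of $\omega$ with $\varphi(Z)=[\pi]_{LT}(Z)$ and $\gamma(Z)=[\chi(\gamma)]_{LT}(Z)$. Let $\A_L$ be the $\pi$-adic completion of $o_L[[Z]][Z^{-1}]$ and $\A\subseteq\At$ its completed maximal unramified extension. Then $\A^H=\A_L$.

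For the following see \cite[\S\S5.1, 5.2]{KLI}. For $r>0$ the $x\in\At$ with $q^{-i}|x_i|^r\to0$ form a ring $W^r$. It is complete for the multiplicative norm $|x|_r=\sup_i q^{-i}|x_i|^r$, which extends to $W^r[1/\pi]$. For $s\leq t\leq r$ the definition gives
\begin{equation}\label{f:norms}
|\varphi x|_{s/q}=|x|_{s},\qquad |x|_t\leq\max(|x|_s,|x|_r),\qquad |x|_s\leq|x|_r^{s/r}\ \text{ if }x\in W^r.
\end{equation}
Let $\Rt^r$ be the completion of $W^r[1/\pi]$ for all $|\ |_s$ with $s\leq r$, and let $\Rt_L^r$ be the closure of $(W^r)^H[1/\pi]$ in it. The transition maps are injective, and the unions over $r$ are $\Rt$ and $\Rt_L$. The map $a\mapsto[a]$ is continuous for each $|\ |_s$, and $G_L$ acts continuously and isometrically on $\Rt^r$.

Put $\At^\dagger=\bigcup_rW^r$ and $\A^\dagger=\A\cap\At^\dagger$. If $x\in\At^\dagger$ and $x_0\neq0$, then $|x/[x_0]-1|_r<1$ for small $r$. So both are discrete valuation rings with prime element $\pi$. A subscript $L$ on $\At,\At^\dagger,\A^\dagger$ denotes $H$-invariants, and $\B$ in place of $\A$ means that $\pi$ is inverted. All inclusions between these discrete valuation rings are faithfully flat.

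We recall the description of $\A_L^\dagger$ by Laurent series (cf.\ \cite[\S II.2]{ChCo}). Let $r$ be so small that $|Z/[\omega]-1|_r<1$. For $b=\sum c_i\omega^i\in E$ put $\hat b=\sum[c_i]Z^i$. Then $|\hat b-[b]|_r<|b|^r$ if $b\neq0$. Write an element of $\A_L$ as $\sum\pi^j\hat b_j$ and compare it with $\sum\pi^j[b_j]$ modulo each power of $\pi$. This gives
\begin{equation}\label{f:gauss}
\Big|\sum a_iZ^i\Big|_r=\sup_i|a_i|\,|\omega|^{ri}\in[0,\infty].
\end{equation}
Hence the ring $\R_L^r$ of Laurent series over $L$ converging on $|\omega|^r\leq|Z|<1$ is a closed subring of $\Rt_L^r$. Moreover, $\B_L^\dagger$ consists of the series with bounded coefficients in the Robba ring $\R_L=\bigcup_r\R_L^r$.

The categories are those of \cite{SV}. Let $R$ be one of $\A_L,\A_L^\dagger,\At_L,\At_L^\dagger$. An \'etale $\varphi$-module is a finitely generated $R$-module, possibly with torsion, with a semilinear map $\varphi$ whose linearization is bijective. An object of $\M(R)$ carries in addition a commuting semilinear $\Gamma$-action. This action must be continuous for the quotient of the weak topology of $R^n$. We put $\M(R[1/\pi])=\M(R)\otimes_{o_L}L$. The objects of $\M(\R_L)$ and $\M(\Rt_L)$ are the finite free $(\varphi,\Gamma)$-modules, continuous for the LF topology, which come by base change from $\M(\A_L^\dagger)$ and $\M(\At_L^\dagger)$. Representations are finitely generated and continuous.

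\section{Two estimates}

For $x\in\At$ and $m\geq0$ put
\[
N_m(x)=\max_{i\leq m}|x_i|,\qquad \tau_m(x)=\sum_{i<m}\pi^i[x_i].
\]
For $a\in C$ we have $N_m(x)\leq|a|$ if and only if $x\in[a]W(o_C)_L+\pi^{m+1}\At$. Hence $N_m$ is an ultrametric, submultiplicative norm on $\At/\pi^{m+1}$. It is complete and defines the weak topology. Clearly
\[
N_m(\varphi x)=N_m(x)^q,\qquad N_m(\tau_mx)=N_{m-1}(x)\quad(m\geq1).
\]
An element $x$ lies in $\At^\dagger$ if and only if $N_m(x)$ grows at most exponentially in $m$. For matrices we take the maximum of $N_m$ over the entries and apply $\tau_m$ entrywise.

\begin{lemma}\label{lem:basis}
Let $X\in\GL_n(\At)$, and suppose that $M=X\At_L^n$ satisfies $\varphi(M)=M$. Then $M=Y\At_L^n$ for some $Y\in\GL_n(\At^\dagger)$.
\end{lemma}

\begin{proof}
The set $\mathcal{B}=X\GL_n(\At_L)$ of bases of $M$ is $\pi$-adically closed and stable under $\varphi^{-1}$. For each $m$ choose $X_m=\varphi^{-j}(X)\in\mathcal{B}$ with $j$ so large that $N_m(X_m^{\pm1})\leq2$. Define
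\[
Y_0=X_0,\qquad Y_m=X_m\,\tau_m(X_m^{-1}Y_{m-1}).
\]
For $m\geq1$ the map $\tau_m$ preserves $\GL_n(\At_L)$, so $Y_m\in\mathcal{B}$. Moreover $Y_m\equiv Y_{m-1}\bmod\pi^m$ and
\[
N_m(Y_m)\leq2N_{m-1}(X_m^{-1}Y_{m-1})\leq4N_{m-1}(Y_{m-1}).
\]
So $Y=\lim Y_m\in\mathcal{B}$ satisfies $N_m(Y)=N_m(Y_m)\leq2\cdot4^m$. Thus $Y$ has entries in $\At^\dagger$, and its determinant is nonzero modulo $\pi$.
\end{proof}

Gao and Liu \cite{GL} also obtain overconvergent bases as limits of bases modulo $p^m$, in a different setting and by other means. The next lemma is the familiar regularization by Frobenius (cf.\ \cite[\S3]{Be02}).

\begin{lemma}\label{lem:reg}
Let $x\in\At^n$ satisfy $\varphi(x)=Px+y$, where the matrix $P$ and the vector $y$ have entries in $\At^\dagger$. Then $x$ has entries in $\At^\dagger$.
\end{lemma}

\begin{proof}
We have $N_m(x)^q\leq\max(N_m(P)N_m(x),N_m(y))$. Therefore
$N_m(x)\leq\max\big(N_m(P)^{1/(q-1)},N_m(y)^{1/q}\big)$.
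\end{proof}

\section{The integral functors}

For a coefficient ring $S$ put
\[
D_S(T)=(S\otimes_{o_L}T)^H,\qquad V_S(M)=(S\otimes_{S_L}M)^{\varphi=1}.
\]
In this section $S$ is $\A$, $\At$ or $\At^\dagger$, and $D_S$ is also written $D$, $\Dt$ or $\Dt^\dagger$. The sequence
\begin{equation}\label{f:AS}
0\to o_L\to S\xrightarrow{\varphi-1}S\to0
\end{equation}
is exact. For the complete rings $\A$ and $\At$ this is checked modulo $\pi$, where it holds because the residue field is separably closed. For $\At^\dagger$ it then follows from Lemma \ref{lem:reg}. Induction on $m$ gives $(S/\pi^m)^{\varphi=1}=o_L/\pi^m$ and $(S/\pi^m)^H=S_L/\pi^m$. By the elementary divisor theorem we obtain
\begin{equation}\label{f:inv}
(S\otimes_{o_L}T)^{\varphi=1}=T,\qquad(S\otimes_{S_L}M)^H=M
\end{equation}
for all finitely generated modules $T$ over $o_L$ and $M$ over $S_L$.

The following d\'evissage is Fontaine's \cite{Fo}.

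\begin{lemma}\label{lem:dev}
Suppose that either
\begin{itemize}
\item[(a)] $S\in\{\A,\At\}$ and $X$ is an \'etale $\varphi$-module over $S$, or
\item[(b)] $S=\A$ and $X=\A\otimes T$ with $T\in\Rep_{o_L}(H)$.
\end{itemize}
Let $(\ )^0$ denote invariants under $\varphi$ in (a) and under $H$ in (b). Then $X^0$ is finitely generated over $S^0$, and $S\otimes_{S^0}X^0=X$.
\end{lemma}

\begin{proof}
Each vector space $\gr^jX=\pi^jX/\pi^{j+1}X$ over the separably closed field $S/\pi$ has an invariant basis. This is Lang's theorem \cite[Prop.\ 3.2.4]{GAL} in (a) and Hilbert 90 in (b). Hence $\varphi-1$ is onto on $\gr^jX$, respectively $H^1(H,\gr^jX)=0$. So an invariant basis of $X/\pi X$ lifts, one power of $\pi$ at a time, to elements $e_i\in X^0$.

Put $M=\sum S^0e_i$. The $\pi^je_i$ span $\gr^jX$, so they span $(\gr^jX)^0$ over $S^0/\pi$. By completeness $X^0\cap\pi^jX=\pi^jM$ for all $j\geq0$. Thus $X^0=M$ and $\gr^jM=(\gr^jX)^0$. The map $S\otimes M\to X$ is then bijective on graded pieces, hence bijective.
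\end{proof}

\begin{proposition}\label{prop:comp}
Let $T\in\Rep_{o_L}(H)$ and let $M$ be an \'etale $\varphi$-module over $S_L$. Then $D_S(T)$ is an \'etale $\varphi$-module, $V_S(M)$ is finitely generated, and the natural maps
\[
S\otimes_{S_L}D_S(T)\to S\otimes_{o_L}T,\qquad S\otimes_{o_L}V_S(M)\to S\otimes_{S_L}M
\]
are bijective.
\end{proposition}

\begin{proof}
Finite generation and \'etaleness follow from the bijectivity by faithful flatness. Lemma \ref{lem:dev} treats both maps for $\A$ and the second map for $\At$. It also gives $\At\otimes_{\A_L}D(T)=\At\otimes T$. Taking invariants with \eqref{f:inv} we get $\At_L\otimes D(T)=\Dt(T)$, which settles $\At$.

Now let $S=\At^\dagger$. Since $\At^\dagger/\pi^m=\At/\pi^m$, an element of $\At\otimes T$ lies in $\At^\dagger\otimes T$ as soon as it does so modulo torsion. The same holds for $M$.

By Lemma \ref{lem:basis}, the submodule $\Dt(T)/\tors$ of $\At\otimes(T/\tors)\cong\At^n$ has a basis in $(\At^\dagger)^n$. Lift it to elements $e_i\in\Dt(T)$ and put
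\[
M'=\Dt(T)_{\tors}\oplus\bigoplus_i\At_L^\dagger e_i\ \subseteq\ \At^\dagger\otimes T.
\]
Then $\At_L\otimes M'=\Dt(T)$. So $\At^\dagger\otimes M'\to\At^\dagger\otimes T$ becomes bijective over $\At$, and is therefore bijective. By \eqref{f:inv} we have $M'=\Dt^\dagger(T)$.

Let $P$ be the matrix of $\varphi$ on $M/\tors$. Modulo torsion, a $\varphi$-invariant element of $\At\otimes M$ has a coordinate vector $x$ with $\varphi(x)=P^{-1}x$. By Lemma \ref{lem:reg} the element lies in $\At^\dagger\otimes M$. Hence $V_{\At^\dagger}(M)=V_{\At}(\At_L\otimes M)$, and the second map also becomes bijective over $\At$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $M$ be a finitely generated module over $R\in\{o_L,\At_L,\At_L^\dagger,\A_L,\A_L^\dagger\}$. A semilinear $G_L$-action on $M$ is continuous if and only if the diagonal action on $\At\otimes_RM$ is.
\end{lemma}

\begin{proof}
The formula $g(\sum a_i\otimes e_i)=\sum g(a_i)\otimes g(e_i)$, for generators $e_i$ of $M$, gives one direction. For the other it suffices that $M$ has the subspace topology, and we may assume $M=R/\pi^m$. For the first three rings, $\tau_m$ is a continuous section of $\At\to\At/\pi^m$ which maps $M$ into $R$. For the last two, induction on $m$ shows that $M\cap(W(o_C)_L/\pi^m)=o_L[[Z]]/\pi^m$. This subgroup is open in the subspace topology and compact in the finer quotient topology. So the two topologies agree.
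\end{proof}

\section{The Robba rings}

Over $\Rt$ we need only two facts, and neither involves a module. The first rests on Tate's device of a small element of trace one \cite{Ta}.

\begin{lemma}\label{lem:trace}
Let $H'\subseteq H$ be open and normal, and let $m\geq0$, $r>0$, $c>1$. There is $\alpha\in(W^r)^{H'}$ with $\sum_{h\in H/H'}h\alpha=1$, $N_m(\alpha)\leq c$ and $|\alpha|_s\leq c$ for all $s\leq r$.
\end{lemma}

\begin{proof}
Choose $a\in\overline{F}^{H'}$ of trace $1$ over $F$. Then $u=\sum_hh[a]$ is a unit of $\At_L^\dagger$. By \eqref{f:norms} we may take $\alpha=\varphi^{-j}([a]/u)$ with $j$ large.
\end{proof}

\begin{lemma}\label{lem:RH}
$\Rt^H=\Rt_L$.
\end{lemma}

\begin{proof}
Let $x\in(\Rt^r)^H$, $s\leq r$ and $\epsilon>0$. Put $\|\ \|=\max(|\ |_s,|\ |_r)$. Choose a finite sum $y$ of monomials $\pi^i[a]$, with $a\in\overline{F}$, such that $\|y-x\|\leq\epsilon$. It is fixed by some $H'$. Take $\alpha$ as above with $c=2$. Then $z=\sum_hh(\alpha y)$ lies in $(W^r)^H[1/\pi]$, and $z-x=\sum_hh(\alpha(y-x))$ has norm at most $2\epsilon$.
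\end{proof}

The second fact is also standard (cf.\ \cite[\S5.2]{KLI}).

\begin{lemma}\label{lem:RAS}
The sequence $0\to L\to\Rt\xrightarrow{\varphi-1}\Rt\to0$ is exact.
\end{lemma}

\begin{proof}
Write $x\in\Rt^r$ as a convergent series with terms in $W^r[1/\pi]$ and expand each term. Then $x$ is the sum of a family of monomials $\mu=\pi^i[a]$ tending to $0$. Those with $i\geq0$ have their sum in $W^r$. Only finitely many have $i<0$ and $|a|\geq1$. By \eqref{f:AS} both contributions lie in the image of $\varphi-1$. The remaining monomials have $|a|<1$, so $|\varphi^j\mu|_s$ decreases to $0$ as $j\to\infty$. Hence $\sum_\mu\sum_{j\geq0}\varphi^j\mu$ converges, and $1-\varphi$ maps it to their sum.

Now let $x=\varphi(x)\in\Rt^r$. By \eqref{f:norms} we have $|x|_{s/q}=|x|_s$, so $|x|_s$ is bounded for $s\leq r$. After scaling we may assume $|x|_s\leq1$. Write $x=\lim y_j$ with $y_j\in W^r[1/\pi]$, and let $y_j^-$ be the part of $y_j$ with negative powers of $\pi$. Fix $s<t\leq r$. For large $j$ each monomial $\pi^{-i}[a]$ of $y_j^-$ satisfies $q^i|a|^s\leq1$, whence $q^i|a|^t\leq q^{1-t/s}$. As $s$ can be arbitrarily small, $|y_j^-|_t\to0$. So $x=\lim(y_j-y_j^-)$ lies in $W^r$, and $x\in o_L$ by \eqref{f:AS}.
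\end{proof}

For the imperfect Robba ring we need \cite[Prop.\ 1.2.6]{Ked08}, which has the following short proof.

\begin{lemma}\label{lem:imp}
For $P\in M_n(\A_L^\dagger)$ the map $1-P\varphi$ is bijective on $(\R_L/\B_L^\dagger)^n$.
\end{lemma}

\begin{proof}
Take $r$ small. By \eqref{f:norms} there is an integer $c\geq0$ with $|P|_s\leq|\omega|^{-cs}$ for all $s\leq r$. Let $\mathcal{O}\subseteq\R_L$ be the Fr\'echet space of series $\sum_{i>c}a_iZ^i$, and let $\mathrm{pr}:\R_L\to\mathcal{O}$ delete the other terms. Then $\mathrm{pr}$ is the identity modulo $\B_L^\dagger$. By \eqref{f:gauss} the operator $\Phi=\mathrm{pr}\circ P\varphi$ on $\mathcal{O}^n$ satisfies
\[
|\Phi f|_s\leq|\omega|^{-cs}|f|_{qs}\leq|\omega|^{-cs+(q-1)(c+1)s}|f|_s\leq|\omega|^s|f|_s\qquad(s\leq r).
\]
So $1-\Phi$ is bijective and preserves every $|\ |_s$. It is therefore also bijective on the subspace $(\mathcal{O}\cap\B_L^\dagger)^n$, which is defined by $\sup_s|f|_s<\infty$. Hence it is bijective on the quotient.
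\end{proof}

\section{The equivalences}

For $V\in\Rep_L(G_L)$ and $S=\B,\B^\dagger,\Bt,\Bt^\dagger,\Rt$ we write $D_S(V)$ as $D(V)$, $D^\dagger(V)$, $\Dt(V)$, $\Dt^\dagger(V)$, $\Dt^\dagger_{rig}(V)$. The subcategory $\Rep_L^\dagger(G_L)$ of overconvergent representations is defined by $\dim_{\B_L^\dagger}D^\dagger(V)=\dim_LV$. For these we put $D^\dagger_{rig}(V)=\R_L\otimes D^\dagger(V)$.

\begin{theorem}\label{thm:web}
\begin{itemize}
\item[(i)] For $S\in\{\A,\At,\At^\dagger\}$ the functor $D_S:\Rep_{o_L}(G_L)\to\M(S_L)$ is an exact equivalence with quasi-inverse $V_S$.
\item[(ii)] The same holds for $\Rep_L(G_L)$ and $S\in\{\B,\Bt,\Bt^\dagger,\Rt\}$.
\item[(iii)] The functors $D^\dagger$ and $D^\dagger_{rig}$ are equivalences from $\Rep_L^\dagger(G_L)$ to $\M(\B_L^\dagger)$ and $\M(\R_L)$. Their quasi-inverses are $V_{\B^\dagger}$ and $(\Rt\otimes_{\R_L}-)^{\varphi=1}$.
\end{itemize}
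These functors commute with base change. In particular, all base change functors in the diagram
\begin{equation}\label{diag}
\begin{array}{ccccc}
\M(\Rt_L)&\Longleftarrow&\M(\Bt_L^\dagger)&\Longrightarrow&\M(\Bt_L)\\[3pt]
\big\uparrow&&\big\uparrow&&\big\Uparrow\\[3pt]
\M(\R_L)&\Longleftarrow&\M(\B_L^\dagger)&\longrightarrow&\M(\B_L)
\end{array}
\end{equation}
are fully faithful, and the double arrows are equivalences.
\end{theorem}

\begin{proof}
(i) The isomorphisms of Proposition \ref{prop:comp} commute with $\varphi$ and $G_L$. By Lemma \ref{lem:cont} both functors therefore preserve continuity, and by \eqref{f:inv} they are quasi-inverse. Exactness follows by faithful flatness. For $S\subseteq S'$, extending scalars and taking $H$-invariants gives $S'_L\otimes D_S(T)=D_{S'}(T)$. Inverting $\pi$ proves (ii) for the three fields.

\emph{The field $\B_L^\dagger$.} Let $M\in\M(\A_L^\dagger)$. Up to isogeny it is free. Put $T=V_{\A}(\A_L\otimes M)$ and $V=T[1/\pi]$. By Lemma \ref{lem:reg}, a basis of $T$ is given in terms of a basis of $M$ by a matrix in $\GL_n(\A)\cap M_n(\At^\dagger)=\GL_n(\A^\dagger)$. Thus $\A^\dagger\otimes T=\A^\dagger\otimes M$. Taking invariants shows that $V$ is overconvergent, that $D^\dagger(V)=M[1/\pi]$, and that $V_{\B^\dagger}(M[1/\pi])=V$.

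Conversely, let $V$ be overconvergent, with stable lattice $T$. Invariant vectors which are independent over the fixed field $\B_L^\dagger$ are independent over $\B^\dagger$. Hence $\B^\dagger\otimes D^\dagger(V)=\B^\dagger\otimes V$, and so $\B_L\otimes D^\dagger(V)=D(V)$. As $\B_L^\dagger$ is $\pi$-adically dense in $\B_L$, the lattice $D(T)$ has a basis in $D^\dagger(V)$. So $M=D(T)\cap D^\dagger(V)$ satisfies $\A_L\otimes M=D(T)$. It therefore lies in $\M(\A_L^\dagger)$, and $M[1/\pi]=D^\dagger(V)$.

\emph{The Robba rings.} Let $R$ be $\Rt_L$ or $\R_L$, and let $M$ be a free object of $\M(\At_L^\dagger)$ or $\M(\A_L^\dagger)$, respectively. Let $(T,\rho)$ be its representation and $V=T[1/\pi]$. We have shown that a basis of $M$ is given in terms of one of $T$ by some $Y\in\GL_n(W^r)$. The matrix of $g\in G_L$ on $M$ is $Y^{-1}\rho(g)g(Y)$, which is continuous in $g$ for $|\ |_r$. So $\Gamma$ acts continuously on the Fr\'echet spaces $(R^s)^n$ for all small $s$. By the Banach-Steinhaus theorem it acts continuously on their barrelled inductive limit $R\otimes M$.

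Thus $V\mapsto R\otimes M$ is a functor to $\M(R)$, and it is essentially surjective by definition. From $\Rt\otimes M=\Rt\otimes V$ and Lemmas \ref{lem:RH} and \ref{lem:RAS} we get
\[
\Rt_L\otimes M=\Dt^\dagger_{rig}(V),\qquad(\Rt\otimes M)^{\varphi=1}=V.
\]
So $(\Rt\otimes_R-)^{\varphi=1}$ is a left inverse. It is faithful, because $V$ spans $\Rt\otimes M$. Hence it is a quasi-inverse.
\end{proof}

\begin{remark}\upshape
The diagram in \cite{SV} also records two results quoted from other authors. Analytic representations are overconvergent \cite{Be16}, and for $L\neq\mathbb{Q}_p$ not all representations are \cite{FX}. We neither use nor reprove them.
\end{remark}

\section{Herr complexes}

\begin{proposition}\label{prop:H}
For $V\in\Rep_L(G_L)$ and $S\in\{\B,\Bt,\Bt^\dagger,\Rt\}$ there is an exact sequence
\[
0\to V^H\to D_S(V)\xrightarrow{\varphi-1}D_S(V)\xrightarrow{\ \delta\ }H^1(H,V)\to0,
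\]
compatible with the inclusions between these rings.
\end{proposition}

\begin{proof}
By \eqref{f:AS} and Lemma \ref{lem:RAS} the sequence $0\to V\to S\otimes V\xrightarrow{\varphi-1}S\otimes V\to0$ is exact. Take $H$-invariants. The connecting map $\delta$ sends $(\varphi-1)y$ to the cocycle $h\mapsto hy-y$, which is continuous because orbit maps are. Only the surjectivity of $\delta$ needs proof, and the case of $\Rt$ follows from that of $\Bt^\dagger$. So let $S$ be one of the fields.

A continuous cocycle $c$ defines a representation $V'=V\oplus Le$ of $H$ by $he=e+c(h)$. By Proposition \ref{prop:comp} the space $S\otimes V'$ is spanned by invariant vectors. One of them has a nonzero $e$-coordinate, which lies in $S_L$. Dividing by it we get an invariant vector $e-y$ with $y\in S\otimes V$. Then $hy-y=c(h)$. So $(\varphi-1)y$ is invariant, and $\delta$ maps it to the class of $c$.
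\end{proof}

Let $U\subseteq\Gamma$ be open and $L'=L_\infty^U$. Write $U=\Delta\times U'$ with $\Delta$ finite and $U'\cong\mathbb{Z}_p^d$, and fix generators $\gamma_1,\dots,\gamma_d$ of $U'$. The Herr complex $K_U(M)$ is the Koszul complex of the commuting operators $\varphi-1,\gamma_1-1,\dots,\gamma_d-1$ on $M^\Delta$.

\begin{theorem}\label{thm:herr}
For $V\in\Rep_L(G_L)$ the inclusions
\[
K_U(D(V))\subseteq K_U(\Dt(V))\supseteq K_U(\Dt^\dagger(V))\subseteq K_U(\Dt^\dagger_{rig}(V))
\]
are quasi-isomorphisms, and the cohomology of these complexes is naturally $H^*(L',V)$. If $V$ is overconvergent, then $K_U(D^\dagger(V))\subseteq K_U(D^\dagger_{rig}(V))$ is a quasi-isomorphism as well.
\end{theorem}

\begin{proof}
Let $M\subseteq M'$ be one of the four inclusions of modules. By Proposition \ref{prop:H}, or by Lemma \ref{lem:imp} in the last case, $\varphi-1$ is bijective on $M'/M$. Hence $K_U(M')/K_U(M)=K_U(M'/M)$ is acyclic.

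It remains to compute the cohomology of $K_U(\Dt(V))$. Let $T\subseteq V$ be a stable lattice. Write $\cT_G(X)$ for the mapping fibre of $\varphi-1$ on the continuous cochain complex $\cC^\bullet(G,X)$. For a projective limit of discrete $p$-primary $U'$-modules, $\cC^\bullet(U',-)$ is naturally quasi-isomorphic to the Koszul complex of the $\gamma_i-1$ (\cite{Laz}, see \cite[\S4.2]{CoNi}). So Lemma \ref{lem:galois} below, applied to $U'$, gives after inverting $\pi$
\[
h^*(K_{U'}(\Dt(V)))\cong H^*(L_\infty^{U'},V).
\]
This isomorphism commutes with the action of $\Delta$, and we take invariants.
\end{proof}

The last lemma is the perfect version of the theorem of \cite{KV}, which could be quoted instead. Passing to a discrete quotient is an idea used in \cite{Sch,KV}.

\begin{lemma}\label{lem:galois}
Let $T\in\Rep_{o_L}(G_L)$ be free and put $G=G_{L'}$. Inclusion and inflation give quasi-isomorphisms
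$\cC^\bullet(G,T)\to\cT_G(\At\otimes T)\leftarrow\cT_U(\Dt(T))$.
\end{lemma}

\begin{proof}
Each complex is the projective limit of the corresponding complexes for $T/\pi^{m+1}T$. The transition maps are onto, since truncation provides continuous sections. So we may replace $T$ by $T/\pi^{m+1}T$. Then $X=\At\otimes T$ is complete for the $G$-invariant norm $N_m$.

On the open subgroup $X^\circ=\{N_m<1\}$ the map $1-\varphi$ has the continuous equivariant inverse $\sum_{j\geq0}\varphi^j$. We may therefore replace $X$ and $X^H$ by the discrete modules $\overline{X}=X/X^\circ$ and $X^H/(X^\circ)^H$. By \eqref{f:AS} the sequence $0\to T\to\overline{X}\xrightarrow{\varphi-1}\overline{X}\to0$ is exact, which settles the first map. For the second, by Hochschild-Serre, it suffices to show that $X^H\to\overline{X}^H$ is onto and that $H^i(H,\overline{X})=0$ for $i>0$.

Elements with coordinates in $\overline{F}$ are dense in $X$. So a homogeneous $i$-cocycle with values in $\overline{X}$ lifts to a homogeneous cochain $f:(H/H')^{i+1}\to X^{H'}$, for some open normal $H'$. We have $N_m(\partial f)<1$. Take $\alpha$ from Lemma \ref{lem:trace} with $N_m(\alpha)N_m(\partial f)<1$, and put
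\[
(\sigma f)(h_1,\dots,h_i)=\sum_{h\in H/H'}h(\alpha)f(h,h_1,\dots,h_i).
\]
Then $f-\partial\sigma f=\sigma\partial f$ has values in $X^\circ$. For $i>0$ our cocycle is thus a coboundary. For $i=0$ it is the image of $\sigma f\in X^H$.
\end{proof}

\section{The Lubin-Tate tower}

We recall the definitions of \cite[\S5]{KLII} for the tower $\Psi=(L_n)_n$. Let $\theta:W^1\to\mathbb{C}_p$ be the ring homomorphism $\sum\pi^i[x_i]\mapsto\sum\pi^ix_i^\sharp$. For $q^{-n}\leq r$ the map $\theta_n=\theta\circ\varphi^{-n}$ is defined on $W^r$ and satisfies $|\theta_n(x)|\leq|x|_{q^{-n}}$. The element $z_n=\theta_n(Z)$ is a primitive $\pi^n$-torsion point \cite[Lem.\ 2.1.12]{GAL}, so $o_{L_n}=o_L[z_n]$. Put
\[
\A_\Psi^r=\{x\in(W^r)^H:\theta_n(x)\in L_n\text{ whenever }q^{-n}\leq r\},
\]
and let $R_\Psi\subseteq F$ be the reduction of $\bigcup_r\A_\Psi^r$ modulo $\pi$. The tower is \emph{weakly decompleting} if the perfect hull of $R_\Psi$ is dense in $F$ and, for some $r$, the map $\A_\Psi^r\to R_\Psi$ is a strict surjection for the norms $|\ |_r$ and $|\ |^r$.

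\begin{proposition}
We have $R_\Psi=E$, and $\Psi$ is weakly decompleting.
\end{proposition}

\begin{proof}
As in \cite{SV} we use the lifts $\hat b=\sum[c_i]Z^i$ of the elements $b\in E$. For small $r$ they lie in $\A_\Psi^r$ and satisfy $|\hat b|_r=|b|^r$. So it suffices to show that $R_\Psi\subseteq E$.

Let $x\in\A_\Psi^r$. Multiplying by a power of $Z$ we may assume $|x_0|\leq1$. As $x-[x_0]\in\pi W^r$, \eqref{f:norms} gives $|\theta_n(x-[x_0])|\leq q^{-1/2}$ for large $n$. In particular $\theta_n(x)$ is integral, so $\theta_n(x)=f_n(z_n)$ for a polynomial $f_n$ over $o_L$. Then $w=[x_0]-f_n(Z)\in W(o_C)_L$ satisfies $|\theta_n(w)|\leq q^{-1/2}$. Since $\theta_n(w)\equiv(w_0^{1/q^n})^\sharp\bmod\pi$, we get
\[
|x_0-\bar f_n(\omega)|=|w_0|\leq q^{-q^n/2}.
\]
Letting $n\to\infty$ shows that $x_0\in k[[\omega]]$.
\end{proof}

Put $\Gamma_n=\Gal(L_\infty/L_n)$, and let $R^\bullet$ be the complex of rings attached in the same way to the fibre powers of the tower over $L_n$. Then $R^0=E$. The ring $R^1$ consists of continuous functions $\Gamma_n\to F$, carries the supremum norm, and contains the constants in $E$ and the orbit maps of elements of $E$. For a \emph{decompleting} tower the complex $\varphi^{-1}(R^\bullet)/R^\bullet$ is exact for large $n$ \cite[Def.\ 5.6.1]{KLII}, and indeed strictly exact \cite[\S5.6]{KLII}. We use only the following consequence in degree $0$. There is a constant $c$ such that
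\begin{equation}\label{f:strict}
\dist(x,E)\leq c\cdot\dist(\partial x,R^1)\quad\text{for all }x\in\varphi^{-1}(E),
\end{equation}
where $(\partial x)(\gamma)=\gamma x-x$. The element which violates it comes from the proof by Berger and Rozensztajn that there are no Tate traces in the Lubin-Tate case (\cite[\S3]{Be22}, \cite[Prop.\ 3.2.6]{BR}).

\begin{proposition}
If $L\neq\mathbb{Q}_p$, then \eqref{f:strict} fails for every $n\geq1$. Hence $\Psi$ is not decompleting.
\end{proposition}

\begin{proof}
Choose the coordinate so that $f=[\pi]_{LT}$ is $\pi Z+Z^q$. Since $d\geq2$, we have $\pi^2\mid q$ and $f'/\pi\equiv1\bmod\pi$. Let $\gamma\in\Gamma_n$ and $g=[\chi(\gamma)]_{LT}$. Differentiate $g\circ f=f\circ g$, divide by $\pi$ and reduce modulo $\pi$. This gives $\bar g'(Z^q)=\bar g'(Z)$, so $\bar g'$ is the constant $\bar g'(0)=1$. Hence $\gamma\omega-\omega\in E^p$.

So $x=\omega^{1/p}$ lies in $\varphi^{-1}(E)\setminus E$, while $\partial x$ is a continuous function $\Gamma_n\to E$. The orbit map of $\omega$ identifies $\Gamma_n$ with a compact subset of $E$. On such a set every continuous $E$-valued function is a uniform limit of polynomials \cite{Kap}. These polynomials lie in $R^1$. Thus the right side of \eqref{f:strict} is zero, and the left side is not.
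\end{proof}

\end{document}
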